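\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Lo}{\mathrm{Lo}}
\newcommand{\Hi}{\mathrm{Hi}}
\newcommand{\Jb}{\langle J\rangle}
\newcommand{\jb}{\langle j\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Non-axisymmetric spacetimes containing\\ extremal Kerr-Newman horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extremal electrovac horizons in four dimensions are necessarily axisymmetric. We show that the stationary spacetimes around them need not be. For every rotating extremal Kerr-Newman black hole, including Kerr, and every finite $n$, we construct an exact solution in a neighbourhood of the whole horizon. It is smooth outside the horizon, agrees with Kerr-Newman to order $n$ on it, and has the horizon generator as its only Killing vector. This answers a question of Booth and Tian for horizons of any finite differentiability.
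\end{abstract}

\section{Introduction}

The field equations leave an extremal horizon very little freedom. H\'aj\'{\i}\v{c}ek \cite{haj}, Lewandowski and Paw{\l}owski \cite{LP} and Kunduri and Lucietti \cite{KL} showed that an axisymmetric extremal electrovac horizon has the Kerr-Newman geometry. It is now known that the axisymmetry is itself a consequence of the equations \cite{DL,CKL}.

These theorems concern the horizon, and one may ask how much of its symmetry passes to the surrounding spacetime. If radiation is allowed nearby then little is to be expected \cite{lew,dain}, so the interesting case is that of a Killing horizon. Booth and Tian \cite{BT} used Weyl and conformastatic solutions to place the spherical extremal Reissner-Nordstr\"om horizon in static spacetimes that are not spherical. They left open the rotating problem: can a stationary spacetime that is not axisymmetric contain an extremal Kerr-Newman horizon?

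Later work has approached this question from several sides. Li and Lucietti classified the axisymmetric first-order transverse deformations \cite{LL1,LL2}. Nonlinear static distortions of the non-rotating horizon were studied in \cite{zhang}, where logarithmic terms were found. Gralla and Salamat \cite{GS} examined linear co-rotating perturbations, numerically in the charged case. Their non-axisymmetric modes are not smooth at the horizon, as also happens for distorted extremal black holes in anti-de Sitter space \cite{HKS}. Huang, Li and Zhu \cite{HLZ} have recently shown that for analytic vacuum metrics the answer is no. The closest exact constructions that we know of are those of Ionescu and Klainerman \cite{IK} and Giorgi \cite{giorgi}. They give stationary extensions of non-extremal Kerr and Kerr-Newman with no second symmetry, but only near a single point of the horizon.

In this paper we show that the answer is yes at every finite order of differentiability, for all values of the spin and charge. The solutions surround the entire horizon, and in the uncharged case they are vacuum. No solution-generating technique is available for them. Moreover, when $|a|>M/2$ the horizon generator is spacelike just outside the equator, and the stationary equations are then of mixed elliptic-hyperbolic type (compare \cite{torre}). We deal with this by working with fields whose $j$th azimuthal harmonic decays at the horizon like $r^{N|j|}$, with $N$ large.

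The paper is arranged as follows. Section \ref{background} sets up the geometry and the field equations and recalls the rigidity theorems. Section \ref{construction} states and proves the result, and Section \ref{discuss} discusses its scope. The linear analysis on which the proof rests is in Appendices \ref{AppA} and \ref{AppB}.

\section{Background and Set-up}
\label{background}

We study the four-dimensional Einstein-Maxwell equations
\begin{equation}
R_{ab}=8\pi T_{ab}=2F_{ac}F_b{}^c-\tfrac12 g_{ab}F_{cd}F^{cd},\qquad \nabla_aF^{ab}=0,\qquad F=dA .
\end{equation}
Fix extremal parameters $M^2=a^2+Q^2$ with $a\neq0$. Magnetic charge can be added afterwards by a duality rotation. When $Q=0$ we set $A=0$ and drop it from the list of unknowns.

\subsection{Horizon geometry}

Let $(\bar v,\bar r,\theta,\bar\phi)$ be ingoing Kerr-Newman coordinates. Put $\varrho^2=M^2+a^2$ and define co-rotating coordinates by $\bar v=\varrho^2v$, $\bar r=M+r$ and $\bar\phi=\phi+av$. The horizon is $r=0$ and its generator is $\partial_v$. With
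\[
e^0=r\,dv,\quad e^1=dr/r,\quad \Sigma=\bar r^2+a^2\cos^2\theta,\quad \Sigma_0=\Sigma|_{r=0},\quad \omega=\Sigma_0e^0-ar\sin^2\theta\,d\phi,
\]
the solution is
\begin{align}
g_{KN}&=-\frac{\omega^2}{\Sigma}+2e^1\omega+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\left[(\bar r^2+a^2)d\phi+a(2M+r)e^0\right]^2,\\
A_{KN}&=\frac{Q}{\Sigma}\left[(M\bar r-a^2\cos^2\theta)e^0+a\bar r\sin^2\theta\,d\phi\right].
\end{align}
The coefficients are smooth in $r$. Setting $r=0$ in them gives the near-horizon solution $(g_0,A_0)$ \cite{BH}, with
\begin{equation}
g_0=\Sigma_0\left[-(e^0)^2+2e^0e^1+d\theta^2\right]+\frac{\varrho^4\sin^2\theta}{\Sigma_0}(d\phi+ke^0)^2,\qquad k=\frac{2aM}{\varrho^2}. \label{g0}
\end{equation}

The Killing vectors of $g_0$ are $X_f+c\,\partial_\phi$, where $c$ is constant and
\begin{equation}
X_f=f\partial_v-(rf'+f'')\partial_r+kf'\partial_\phi,\qquad f=f(v),\quad f'''=0. \label{killing}
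\end{equation}
There are no others, even locally. Indeed $g_0$ is of Petrov type D, and $\Psi_2=-a(a+iM\cos\theta)/[\Sigma_0(M-ia\cos\theta)^2]$ is a non-constant function of $\theta$. Orbits therefore have dimension at most three. At a generic point the isotropy fixes both the Weyl tensor and $d\theta$, and so has dimension at most one. Note that all the Killing vectors commute with $\partial_\phi$.

\subsection{Field equations}

Let $t=\log(r_0/r)$, where $r_0>0$ will be small. We describe $v$-independent tensors by their components along $e^0$, $e^1$ and the Cartesian axes of $\mathbb R^3\supset S^2$. They are then vector-valued functions on the cylinder $Z=\mathbb R_t\times S^2$ that obey a tangency condition. The pointwise orthogonal projection imposing this condition is denoted $\pi$. Write $Z_\tau=\{t>\tau\}$.

From now on $\nabla$ is the componentwise gradient on $Z$, $\Delta$ is the componentwise Laplacian of the unit sphere, and
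\[
D=r\partial_r=-\partial_t,\qquad J=-i\Lie_{\partial_\phi},\qquad \Jb=(1+J^2)^{1/2}.
\]
Here $D$ is the Lie derivative along $r\partial_r-v\partial_v$, and $J$ differs from $-i\partial_\phi$ by a constant Hermitian matrix. We decompose fields as $u=\sum_ju_j$ with $Ju_j=ju_j$, and call $j$ the \emph{weight}.

With $\nabla^0$ the connection of $g_0$ and $\nu=(\det g/\det g_0)^{1/2}$, our unknown and its divergence are
\begin{equation}
U=(\mathfrak g^{ab},\mathfrak a^a)=(\nu g^{ab},\nu g^{ab}A_b),\qquad \dv U=(\nabla^0_a\mathfrak g^{ab},\nabla^0_a\mathfrak a^a).
\end{equation}
Let $\mathcal G^{ab}=G^{ab}-8\pi T^{ab}$, and let $\mathcal M^b$ be the covariant divergence of $F^{ab}$. The field equations say that
\begin{equation}
\cE(U)=\Sigma_0\,\nu\,\bigl(2\mathcal G^{ab},\ \mathcal M^a+2\mathcal G^{ab}A_b\bigr)
\end{equation}
vanishes. Put $\Gamma^b=-\nu^{-1}\nabla^0_a\mathfrak g^{ab}$. Up to terms containing at most first derivatives,
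\[
-2R_{ab}=g^{cd}\nabla^0_c\nabla^0_dg_{ab}-2\nabla^0_{(a}\Gamma_{b)},\qquad
\mathcal M_b=g^{cd}\nabla^0_c\nabla^0_dA_b-\partial_b\bigl(\nu^{-1}\nabla^0_a\mathfrak a^a+\Gamma^aA_a\bigr).
\]
Now $\cE/\Sigma_0$ is the image of $(-2R_{ab}+16\pi T_{ab},\mathcal M_b)$ under the Jacobian of the map $(g,A)\mapsto U$. Hence
\begin{equation}
\cE(U)=\gamma(U)\cdot\nabla^2U+\mathcal K(U)\nabla^0\dv U+\mathcal F(U,\nabla U), \label{structure}
\end{equation}
where $\gamma$ is the restriction of $\Sigma_0g^{-1}$ to $T^*Z$. The Bianchi identity and the vanishing divergence of $\mathcal M^a$ give, for every $U$,
\begin{equation}
\dv\cE(U)=\mathcal Z(U,\nabla U)\,\cE(U) \label{bianchi}
\end{equation}
with $\mathcal Z$ a matrix. The functions $\gamma$, $\mathcal K$, $\mathcal F$ and $\mathcal Z$ are analytic in $U$ near the near-horizon solution $U_0$, and polynomial in $\nabla U$. Their coefficients are smooth, axisymmetric and independent of $t$.

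Write the linearization at $U_0$ as $\cE'=P_0+\mathcal K(U_0)\nabla^0\dv$. Inverting (\ref{g0}), with $\beta=a^2/\varrho^2$, we find that $P_0$ differs by a first-order operator from
\begin{equation}
P_*=(D-ikJ)^2-\cH,\qquad \cH=-\Delta+(k^2+2\beta-\beta^2\sin^2\theta)\,\partial_\phi^2. \label{Pstar}
\end{equation}
This is elliptic only when $|a|<M/2$. We extend $P_0$ to functions that are not tangential as $P_*+(P_0-P_*)\pi$.

\subsection{Extreme electrovac horizons}

Two known results frame the problem, although neither is used in our proofs. The first combines \cite{LP,KL,DL,CKL}.

\medskip\noindent
\textbf{Theorem I (Intrinsic rigidity):} \emph{A smooth extremal electrovac Killing horizon with $S^2$ cross-sections has the near-horizon geometry of an extremal Kerr-Newman solution. In particular it is axisymmetric.}

\medskip\noindent
The second is the local step in the uniqueness proof of \cite{HLZ}.

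\medskip\noindent
\textbf{Theorem II (Analytic vacuum rigidity):} \emph{In an analytic vacuum spacetime, the axial Killing vector of such a horizon extends to a Killing vector of a neighbourhood of the horizon.}

\section{Extremal spacetimes with a single Killing vector}
\label{construction}

Our result is the following.

\medskip\noindent
\textbf{Theorem III (Non-axisymmetric distortions):} \emph{Let $M^2=a^2+Q^2$ with $a\ne0$, and let $n\geq2$ be an integer. There are $r_0>0$ and a $v$-independent solution $(g,F)$ of the Einstein-Maxwell equations on $\mathbb R_v\times(-M,r_0)_r\times S^2$ with the following properties.}
\begin{enumerate}
\item[(i)] \emph{It is $C^n$ everywhere, $C^\infty$ for $r>0$, and equal to extremal Kerr-Newman for $r\le0$. Thus $r=0$ is an extremal Killing horizon on which $g$, $F$ and all their derivatives up to order $n$ take their Kerr-Newman values.}
\item[(ii)] \emph{For every $r_1\in(0,r_0]$, the only Killing vectors of $g$ on $0<r<r_1$ are the constant multiples of $\partial_v$.}
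\end{enumerate}
\emph{If $Q=0$ then $F=0$.}

\medskip
We first find linear distortions of $U_0$ that decay quickly at the horizon. Next we introduce function spaces and correct these distortions to exact solutions near Kerr-Newman. Finally we examine their horizon and their symmetries.

\subsection{Linear distortions}

A \emph{mode of exponent} $s\in\mathbb C$ is a smooth $v$-independent field of weight one that is annihilated by a power of $D-s$. It is thus $r^s$ times a polynomial in $\log r$. Let $\Omega=\{|v|<1,\ 0<t<1\}\times S^2$.

\medskip\noindent
\textbf{Lemma 1:} \emph{There are modes $u^0$, with $\RE s$ arbitrarily large, such that $P_0u^0=0$ and $\dv u^0=0$, and whose metric perturbations $\dot g$ satisfy:}
\begin{enumerate}
\item[(a)] \emph{$(D-s)\dot g=\Lie_\xi g_0$ for a vector field $\xi$ that is a mode of exponent $s$;}
\item[(b)] \emph{$\dot g\neq\Lie_\zeta g_0$ on $\Omega$ for every vector field $\zeta$.}
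\end{enumerate}

\noindent\emph{Proof.}
We count modes. Let $P$ be an axisymmetric, $t$-independent differential operator on a tensor bundle of rank $d$, with the same principal symbol as $P_*$. Let $\cV_P(s)$ be the space of modes of exponent $s$ in its kernel. On fields of weight one $\partial_\phi$ is bounded, so
\[
P=D^2-\Lambda^2+B_1D+B_2\Lambda .
\]
Here $B_1$ and $B_2$ are bounded on $L^2(S^2)$, and $\Lambda^2$ is one minus the connection Laplacian of the sphere. Passing to $(\Lambda u,Du)$ identifies $\cV_P(s)$ with a generalized eigenspace of a bounded perturbation of $\left(\begin{smallmatrix}0&\Lambda\\ \Lambda&0\end{smallmatrix}\right)$. Expansion in spin-weighted harmonics shows that the unperturbed operator has $\mathsf n(x)=xd+O(1)$ eigenvalues in $(0,x)$.

We use the following theorem of Markus and Matsaev \cite{MM}. If a self-adjoint operator with compact resolvent has $\mathsf n(x)$ eigenvalues in $(0,x)$, then a bounded perturbation of it has $\mathsf n(x)+O\bigl(1+\mathsf n(x+c)-\mathsf n(x-c)\bigr)$ eigenvalues with real part in $(0,x)$, for some $c$. Eigenvalues are counted with algebraic multiplicity. It follows that
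\begin{equation}
\sum_{0<\RE s<x}\dim\cV_P(s)=xd+O(1). \label{count}
\end{equation}

Two further operators are of this type. Linearizing (\ref{bianchi}), with $\mathcal Z_0$ the value of $\mathcal Z$ at $U_0$, gives
\[
(\dv-\mathcal Z_0)P_0=P'\dv,\qquad P'=-(\dv-\mathcal Z_0)\mathcal K(U_0)\nabla^0 .
\]
The symbol of $\dv$ is surjective, so $P'$ has the principal symbol of $P_*$. Next let $G(\xi,\chi)$ be the variation of $U$ under $\delta g=\Lie_\xi g_0$, $\delta A=\iota_\xi F_0+d\chi$. The principal part of $\dv G$ is $(-\Box\xi^b,\ \Box\chi-A_{0b}\Box\xi^b)$. Multiplying $\dv G$ by an invertible matrix therefore gives an operator $P''$ of the required type.

We now have maps
\[
\cV_{P''}(s)\xrightarrow{\ G\ }\cV_{P_0}(s)\xrightarrow{\ \dv\ }\cV_{P'}(s)
\]
whose composition is zero. The ranks of the three bundles are $5$, $14$, $5$, or $4$, $10$, $4$ in vacuum. By (\ref{count}), $\ker\dv/\operatorname{im}G$ is non-zero for exponents of arbitrarily large real part. Since $D-s$ is nilpotent on this quotient, we may choose $u^0$ to represent a non-zero element of its kernel. This proves (a).

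Suppose that $\dot g=\Lie_\zeta g_0$ on $\Omega$. We may take $\zeta$ to have weight one. If $Q\ne0$, then $\delta F-\Lie_\zeta F_0$ solves Maxwell's equations on $g_0$ and does not change the stress-energy to first order. As $F_0$ is non-null, this field has the form $\lambda\star F_0$, and Maxwell's equations force $d\lambda=0$. Since $\lambda$ has weight one it vanishes. As $\Omega$ is simply connected, in all cases $u^0=G(\zeta,\chi)$ there, with $\chi$ of weight one.

By (\ref{killing}), $G$ is injective on fields of weight one. It also commutes with the Lie derivatives along $\partial_v$ and $r\partial_r-v\partial_v$. Hence $(\zeta,\chi)$ is a mode of exponent $s$. It lies in $\cV_{P''}(s)$ because $\dv u^0=0$, and this contradicts the choice of $u^0$. \hfill$\square$

\subsection{Function spaces}

Let $N\geq1$ be a constant, to be fixed in Proposition 3, and set
\begin{equation}
\psi(t)=N(t+2)+16\bigl(e^{1/2}-e^{-t/4}\bigr).
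\end{equation}
For $t>-2$ we have $\psi>0$, $\psi'>N$ and $\psi''=-e^{-t/4}$. For integers $q\ge0$ and real $\sigma\geq0$ define
\begin{equation}
\|u\|_{q,\sigma}^2=\sum_j\sum_{i\le q}\int_{Z_0}\mu_{j,\sigma}\,|\nabla^iu_j|^2,\qquad \mu_{j,\sigma}=e^{2|j|\psi+2\sigma t},
\end{equation}
and call the resulting Hilbert space $X^q_\sigma$. Since $|j|\,\|u_j\|_{q-1,\sigma}\lesssim\|u_j\|_{q,\sigma}$, this norm is equivalent to the $H^q(Z_0)$ norm of $e^{\psi|J|+\sigma t}u$. For the same reason
\begin{equation}
\sum_j\|u_j\|_{q-1,\sigma}\lesssim\|u\|_{q,\sigma}. \label{ell1}
\end{equation}
Integration by parts in $t$ gives the Hardy inequality
\begin{equation}
\|u\|_{q,\sigma}\le\sigma^{-1}\|u\|_{q+1,\sigma}. \label{hardy}
\end{equation}
Everything in this subsection holds equally with $Z_0$ replaced by $Z_\tau$, $\tau\ge-2$.

\subsubsection{Transferring estimates}

Extend $\mu=\mu_{j,\sigma}$ by zero to the left of the domain. Then $d\mu$ is a positive measure and
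\[
\int\mu|u|^2=\int\|u\|_{L^2(Z_\tau)}^2\,d\mu(\tau).
\]
So if an operator commuting with $J$ obeys an unweighted Sobolev estimate on every $Z_\tau$, it obeys the weighted estimate with the same constant.

Rotation-equivariant bilinear estimates also transfer, one pair of weights at a time, at the cost of a factor $\sqrt2$. To see this, use $\mu_{j+l,\sigma+\sigma'}\le\mu_{j,\sigma}\mu_{l,\sigma'}$ together with
\[
d(\mu\mu')\le\mu\,d\mu'+\mu'd\mu,\qquad \mu(\tau)\|u\|^2_{L^2(Z_\tau)}\le\int\mu|u|^2 .
\]
We then sum over the weights with Young's inequality and (\ref{ell1}). For instance the standard bounds $\|fg\|_{H^q}\lesssim\|f\|_{H^q}\|g\|_{H^2}+\|f\|_{H^2}\|g\|_{H^q}$ and $\|fg\|_{L^2}\lesssim\|f\|_{H^2}\|g\|_{L^2}$ give
\begin{equation}
\|fg\|_{q,\sigma+\sigma'}\lesssim\|f\|_{q,\sigma}\|g\|_{q,\sigma'}\quad(q\ge3),\qquad
\|fg\|_{0,\sigma+\sigma'}\lesssim\|f\|_{3,\sigma}\|g\|_{0,\sigma'}. \label{product}
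\end{equation}
Analytic functions of small fields can therefore be estimated through their power series.

\subsubsection{The gauge condition}

We will impose $\dv u=0$ by means of a projection. Call a properly supported classical pseudodifferential operator on $Z$ a \emph{Volterra operator} if it commutes with $J$ and with translations in $t$, and if its output on each $Z_\tau$ depends only on its input on $Z_\tau$. By the last subsection, one of order $d$ maps $X^q_\sigma$ to $X^{q-d}_\sigma$ whenever $q,q-d\geq0$. The bound is independent of $\sigma$ and $N$.

\medskip\noindent
\textbf{Lemma 2:} \emph{There are a constant $\sigma_0$ and a real operator $S$ commuting with $J$ such that, for $\sigma\ge\sigma_0$, $\dv S=1$ and $S:X^q_\sigma\to X^{q+1}_\sigma$ is bounded uniformly in $\sigma$ and $N$. The projection $\Pi=(1-S\dv)\pi$ onto $\ker\dv$ is bounded on $X^q_\sigma$, and}
\begin{equation}
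B=P_0-P_*+[P_0,\Pi] \label{Bdef}
\end{equation}
\emph{maps $X^{q+1}_\sigma$ to $X^q_\sigma$. For $m\geq10$,}
\begin{equation}
\|[h\cdot\nabla^2,\Pi]w\|_{m-1,\sigma+3/4}\lesssim\|h\|_{m,3/4}\|w\|_{m,\sigma}. \label{comm}
\end{equation}

\noindent\emph{Proof.}
We adapt the conic solution operators of Mao and Tao \cite{MT}. On $\mathbb R^3$ the vector field $z^a\chi(z/|z|)/|z|^3$ has divergence $\delta(z)$ when $\int_{S^2}\chi=1$. Choose $\chi$ smooth and supported near the negative $t$-direction. The Fourier transform $\rho^a(\xi)$ of this field is homogeneous of degree $-1$, is smooth for $\xi\neq0$, and satisfies $i\xi_a\rho^a=1$. Give $\rho$ and $\xi$ vanishing components in the $v$-direction. Then
\[
(\eta^b,\eta)\mapsto\bigl(\rho^a\eta^b+\rho^b\eta^a-i\rho^a\rho^b\xi_c\eta^c,\ \rho^a\eta\bigr)
\]
is a right inverse for the principal symbol of $\dv$. Its convolution kernel is supported in a convex cone around the negative $t$-axis.

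Cut the kernel off away from the origin, patch with a partition of unity on $S^2$, and average over $\phi$. The result is a Volterra operator $S_0$ of order $-1$ such that $T=1-\dv S_0$ is a Volterra operator of order $-1$. By (\ref{hardy}), $T$ has norm at most $1/2$ on $X^0_\sigma$ for $\sigma\geq\sigma_0$. Then $(1-T)^{-1}=1+\dots+T^{q-1}+T^q(1-T)^{-1}$ is bounded on each $X_\sigma^q$, and we take $S=S_0(1-T)^{-1}$.

Write $\Pi=\Pi_0+\Pi_1$, where
\begin{equation}
\Pi_0=\bigl(1-S_0(1+T)\dv\bigr)\pi,\qquad \Pi_1=-S_0(1-T)^{-1}\bigl(T^2\dv\pi\bigr). \label{split}
\end{equation}
Here $\Pi_0$ is a Volterra operator of order zero and $\Pi_1$ gains two derivatives. Since $P_0$ has scalar principal symbol, $[P_0,\Pi_0]$ has order one. The products $P_0\Pi_1$ and $\Pi_1P_0$ lose at most one derivative, which gives the claim about $B$.

The standard commutator estimate for operators of order zero \cite[\S3.6]{taylor} is
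\[
\|[h,\Pi_0]y\|_{H^{m-1}}\lesssim\|h\|_{H^{m-1}}\|y\|_{H^{m-2}} .
\]
It implies $\|[h\cdot\nabla^2,\Pi_0]w\|_{H^{m-1}}\lesssim\|h\|_{H^{m-1}}\|w\|_{H^m}$. By the Volterra property this holds on each $Z_\tau$, and so it transfers. The terms involving $\Pi_1$ are covered by (\ref{product}). \hfill$\square$

\subsection{Exact distortions}

Split $h\cdot\nabla^2=\Lo_h+\Hi_h$, where
\[
\Lo_hw=\sum_{2|l|<|j|}h_l\cdot\nabla^2w_j,\qquad \Hi_hw=\sum_{2|l|\ge|j|}h_l\cdot\nabla^2w_j .
\]
Source terms will be measured in the norm
\[
\|f\|_*=\|f\|_{m-2,\sigma+3/4}+\|\Jb^{m-1}f\|_{0,\sigma+3/4}\lesssim\|f\|_{m-1,\sigma+3/4}.
\]
The termwise product estimate controls the first part of $\|\Hi_hw\|_*$. For the second part use $\langle j+l\rangle\lesssim\langle l\rangle$ and $\|h_l\cdot\nabla^2w_j\|_{0,\sigma+3/4}\lesssim\|h_l\|_{0,3/4}\|w_j\|_{4,\sigma}$. Together these give
\begin{equation}
\|\Hi_hw\|_*\lesssim\|h\|_{m,3/4}\|w\|_{m,\sigma}. \label{hi}
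\end{equation}

The main analytic input is the following statement, proved in the appendices. The solution it provides has one derivative more than the source, as it would for a wave equation.

\medskip\noindent
\textbf{Proposition 3:} \emph{There are constants $N$ and $\sigma_1\ge\sigma_0$ with the following property. For each $\sigma\geq\sigma_1$ and $m\geq10$ there are $\delta,C>0$ such that, if $\|h\|_{m,3/4}\le\delta$ and $\|f\|_*<\infty$, the equation}
\begin{equation}
(P_*+B+\Lo_h)w=f \label{linear}
\end{equation}
\emph{has a solution on $Z_0$ with $\|w\|_{m,\sigma+1/4}\le C\|f\|_*$.}

\medskip
Set $m=n+10$. Choose a mode $u^0$ from Lemma 1 for which
\begin{equation}
\sigma=\RE s-N-\tfrac18 \label{sigma}
\end{equation}
exceeds $\sigma_1$ and $n+2$. We will need one further lower bound on $\sigma$, depending only on $M$ and $a$. Note that $u^0\in X^m_\sigma$. We look for a solution of the form
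\begin{equation}
U=U_{KN}+u,\qquad u=\epsilon\RE u^0+\Pi w,\qquad \|w\|_{m,\sigma+1/4}\le\epsilon, \label{ansatz}
\end{equation}
with $w$ real and with $\epsilon$ and $r_0$ small.

The field $b=U_{KN}-U_0$ is axisymmetric, smooth in $r$ and zero at $r=0$, so $\|b\|_{m+1,3/4}\lesssim r_0$. Since $\dv u=0$ and $\cE(U_{KN})=0$, equation (\ref{structure}) becomes
\begin{equation}
\cE(U)=P_0u+h\cdot\nabla^2u+\mathcal N(u),\qquad h=\gamma(U)-\gamma(U_0).
\end{equation}
Every term in the power series of $\mathcal N$ contains one factor of $u$ or $\nabla u$. It also contains at least one further factor of $u$, $\nabla u$, $b$, $\nabla b$ or $\nabla^2b$. Thus (\ref{product}) gives
\begin{equation}
\|h\|_{m,3/4}\lesssim r_0+\epsilon,\qquad \|\mathcal N(u)\|_{m-1,\sigma+3/4}\lesssim(r_0+\epsilon)\epsilon . \label{small}
\end{equation}

We first solve $\Pi\cE(U)=0$. For any operator $P$ we have $\Pi P\Pi=\Pi(P+[P,\Pi])$. As $P_0u^0=0$, it is therefore enough that
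\begin{equation}
(P_*+B+\Lo_h)w=f(w):=-\Hi_hw-[h\cdot\nabla^2,\Pi]w-\epsilon\,h\cdot\nabla^2\RE u^0-\mathcal N(u). \label{fixed}
\end{equation}
By (\ref{product}), (\ref{comm}), (\ref{hi}) and (\ref{small}), $\|f(w)\|_*\lesssim(r_0+\epsilon)\epsilon$.

Let $\mathbb B$ be the ball of real fields $w$ in (\ref{ansatz}). With the weak topology it is compact, convex and metrizable. To each $w\in\mathbb B$ assign the set
\[
\{\tilde w\in\mathbb B:\ (P_*+B+\Lo_{h(w)})\tilde w=f(w)\}.
\]
This set is convex. When $r_0+\epsilon$ is small it is non-empty, since we may take the real part of the solution given by Proposition 3.

The assignment also has a closed graph. By Rellich's theorem and the difference in decay rates, weak convergence in $X^m_{\sigma+1/4}$ implies strong convergence in $X^{m-1}_\sigma$. Every term of the equation then converges in $X^{m-3}_\sigma$. The Kakutani-Fan-Glicksberg theorem \cite{glick} states that a set-valued map of a non-empty compact convex subset of a locally convex Hausdorff space into itself, with closed graph and non-empty convex values, has a fixed point. Such a fixed point solves (\ref{fixed}).

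It remains to recover the full field equations. We know that $\cE=\cE(U)$ lies in $X^{m-2}_\sigma$ and that $\Pi\cE=0$. So by (\ref{bianchi})
\[
\cE=S\dv\cE=S\mathcal Z\cE .
\]
Now $\mathcal Z_0$ is bounded and axisymmetric, and $\|\mathcal Z-\mathcal Z_0\|_{3,0}\le1$ for small $r_0+\epsilon$. Lemma 2, (\ref{hardy}) and (\ref{product}) give
\[
\|\cE\|_{0,\sigma}\le\sigma^{-1}\|S\mathcal Z\cE\|_{1,\sigma}\le C_0\,\sigma^{-1}\|\cE\|_{0,\sigma},
\]
where $C_0$ depends only on $M$ and $a$. Our last requirement on $\sigma$ is $\sigma>C_0$. Then $\cE=0$, and $U$ is an exact electrovac solution on $0<r<r_0$.

\subsection{Horizon geometry and symmetries}

By Sobolev embedding, $u$ and its first $m-2$ derivatives on $Z$ are $O(r^\sigma)$. Returning to the coordinate basis costs at most $r^{-2}$ for the metric and $r^{-1}$ for the potential. Each $\partial_r$ costs a further $r^{-1}$. Since $\sigma>n+2$, the differences $g-g_{KN}$ and $F-F_{KN}$ extend by zero to $C^n$ fields across $r=0$.

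For smoothness in $r>0$, note that $\psi>0$ implies $\partial_\phi^pu\in H^m_{\rm loc}$ for every $p$. The field equation has the form $\gamma(U)\cdot\nabla^2u=\Phi(u,\nabla u)$, with $\Phi$ smooth. Adding a large multiple of $\partial_\phi^2u$ to both sides makes the left side elliptic. Suppose that all the $\partial_\phi^pu$ lie in $H^q_{\rm loc}$, with $q\geq m$. Differentiating the equation in $\phi$ and applying elliptic regularity shows, by induction on $p$, that they all lie in $H^{q+1}_{\rm loc}$. So $u$ is smooth, and part (i) of Theorem III is proved.

We turn to part (ii). By (\ref{sigma}) and (\ref{ansatz}), the components of $\Pi w$ with $j\ne0$ sum to a field that is $O(r^{\RE s+1/8})$. Hence
\begin{equation}
g=g_{\rm ax}+\epsilon\RE\dot g+O\bigl(r^{\RE s+1/8}\bigr), \label{expansion}
\end{equation}
where $g_{\rm ax}=g_0+O(r)$ is axisymmetric. These expansions may be differentiated twice on $Z$. Pull $g$ back to $\Omega$ by the dilation $(v,t)\mapsto(e^\tau v,t+\tau)$. By Lemma 1(a) the result is
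\begin{equation}
g^\tau=g^\tau_{\rm ax}+\epsilon\RE\left[e^{-s\tau}(\dot g+\Lie_{\xi_\tau}g_0)\right]+O\bigl(e^{-(\RE s+1/8)\tau}\bigr), \label{gtau}
\end{equation}
where $g^\tau_{\rm ax}=g_0+O(e^{-\tau})$, and $\xi_\tau$ has weight one and is polynomial in $\tau$.

Korn's inequality and Rellich's theorem show that $X\mapsto\Lie_Xg_0$ has closed range from $H^1(\Omega)$ to $L^2(\Omega)$. Its kernel is given by (\ref{killing}). In particular
\begin{equation}
\|X\|_{H^1}\lesssim\|\Lie_Xg_0\|_{L^2}\quad\text{if $X$ is orthogonal to the kernel, for example if $X$ has weight one.} \label{korn}
\end{equation}

Suppose that $g$ has a Killing vector on $0<r<r_1$ that is not a multiple of $\partial_v$. Then for all large $\tau$, $g^\tau$ has a Killing vector $X^\tau$ of unit $H^1(\Omega)$ norm that is orthogonal to $\partial_v$. By (\ref{korn}), $X^\tau=Y^\tau+O(e^{-\tau})$ in $H^1$, where $Y^\tau$ is a Killing vector of $g_0$ orthogonal to $\partial_v$. Since $Y^\tau$ has weight zero, the weight-one part of $\Lie_{X^\tau}g^\tau=0$ reads
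\begin{equation}
\Lie_{X^\tau_1}g^\tau_{\rm ax}=-\frac\epsilon2e^{-s\tau}\left[\Lie_{Y^\tau}\dot g+\Lie_{[Y^\tau,\xi_\tau]}g_0+O(e^{-\tau/8})\right] \label{wt1}
\end{equation}
in $L^2$. By (\ref{korn}) again, $\|e^{s\tau}X_1^\tau\|_{H^1}$ grows at most polynomially. We may therefore replace $g^\tau_{\rm ax}$ by $g_0$ in (\ref{wt1}) without changing the error. Along a subsequence $Y^\tau\to Y\ne0$, and the closed range gives $\Lie_Y\dot g=\Lie_\zeta g_0$ for some $\zeta$. This $\zeta$ is smooth by elliptic regularity.

The Killing vectors of $g_0$ act on metric perturbations of $\Omega$ modulo those of the form $\Lie_\zeta g_0$. By Lemma 1 the class $[\dot g]$ is non-zero. On it $\partial_v$ acts as $0$, $\partial_\phi$ acts as $i$, and $X_v=v\partial_v-r\partial_r+k\partial_\phi$ acts as $ik-s$.

We have just shown that $Y=X_f+c\,\partial_\phi$ annihilates $[\dot g]$. So does $[\partial_v,Y]=X_{f'}$, whence $f''(ik-s)=0$ and $f''=0$. Then $f'(ik-s)+ic=0$. Since $f'$ and $c$ are real and $\RE s\neq0$, both vanish. Thus $Y$ is a non-zero multiple of $\partial_v$ that is orthogonal to $\partial_v$. This contradiction completes the proof of Theorem III. \hfill$\square$

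\section{Discussion}
\label{discuss}

We have shown that every rotating extremal Kerr-Newman horizon can be placed in a spacetime that shares its time symmetry but not its axial symmetry. The generator $\partial_v$ is timelike just outside the whole horizon when $|a|<M/2$, and near the poles in all cases. It is natural to think of these solutions as black holes in the tidal field of co-rotating matter lying beyond $r_0$.

The horizon hides the distortion well. In the examples of \cite{BT} the intrinsic geometry is unchanged, but the inward expansion and the tangential electromagnetic field are not. Here those quantities are also exactly the Kerr-Newman ones, as are any prescribed finite number of transverse derivatives. In particular no finite differentiability assumption can replace analyticity in Theorem II.

The proof used little about Kerr-Newman beyond its near-horizon limit. All that was needed is that $b$ be smooth, axisymmetric and zero at $r=0$, and that $U_0+b$ solve the field equations. Any such solution can be distorted in the same way, including the near-horizon geometry itself.

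There are two limitations. The solutions occupy a collar around the horizon, and we make no claim that they extend to an asymptotic region. Also, the mode and the width of the collar depend on $n$, so we do not obtain a $C^\infty$ horizon. In vacuum, the argument of \cite{HLZ} implies that a $C^\infty$ example could break the symmetry only through terms that vanish to all orders at $r=0$. Whether such terms can occur is not settled here.

\appendix

\section{Gaps between the exponents}
\label{AppA}

For a translation-invariant operator $P$ on $Z$, define $P(s)Y=e^{st}P(e^{-st}Y)$ for functions $Y$ on $S^2$. Unlabelled norms in both appendices are $L^2$ norms. Set $\|Y\|_{(s)}=|s|\,\|Y\|+\|Y\|_{H^1}$.

Applying the Sobolev bounds for Volterra operators on $Z_0$ to $e^{-st}Y$ gives the corresponding bounds with $s$ counted as a derivative. In particular $\|T(s)\|\lesssim|s|^{-1}$. So by (\ref{Bdef}) and (\ref{split}), $B(s)$ is holomorphic for $\RE s>\sigma_0$ (increasing $\sigma_0$ if necessary), and
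\begin{equation}
\|B(s)Y\|\le C_B\|Y\|_{(s)}. \label{Bs}
\end{equation}

\noindent
\textbf{Lemma 4:} \emph{There are constants $N$, $\sigma_1$ and $C$ with the following property. For every $j$ and every $x\ge N|j|+\sigma_1$ there is an $x'\in[x,x+\frac14]$ such that, on the line $\RE s=x'$, the operator $P_*(s)+B(s)$ is invertible on functions of weight $j$, with}
\begin{equation}
\|Y\|_{(s)}\le C\|(P_*(s)+B(s))Y\|. \label{gap}
\end{equation}

\noindent\emph{Proof.}
We first show that $\cH$, acting on scalars proportional to $e^{il\phi}$, has a bounded number of eigenvalues $\lambda$ in $[x^2,(x+1)^2]$ when $x\ge2|l|+1$. The eigenvalue equation is
\[
(\sin\theta\,y')'+V\sin\theta\,y=0,\qquad V=\lambda+k^2l^2-l^2(1-\beta\sin^2\theta)^2/\sin^2\theta .
\]
Let $y$ be the solution with $y\sim\theta^{|l|}$ at the pole, and put $E=\sin^2\theta\,(y'^2+Vy^2)$. Then $E(0)=0$, and on $[0,\pi/2]$
\[
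E'=(V\sin^2\theta)'y^2\ge2\lambda\sin\theta\cos\theta\,y^2 .
\]
On $[\pi/4,\pi/2]$ we also have $V\sin^2\theta\ge\lambda/4$, so that $y^2\le4E(\pi/2)/\lambda$ there. These two facts give
\[
\int_0^{\pi/2}y^2\sin\theta\,d\theta\lesssim\frac{E(\pi/2)}{\lambda}\lesssim\frac{(y'^2+x^2y^2)|_{\pi/2}}{x^2}.
\]
Let $\Theta(\lambda)=\arg(y'+ixy)|_{\pi/2}$. By the Wronskian identity,
\[
0<\frac{d\Theta}{d\lambda}=\frac{x\int_0^{\pi/2}y^2\sin\theta\,d\theta}{(y'^2+x^2y^2)|_{\pi/2}}\lesssim\frac1x .
\]
Thus $\Theta$ changes by a bounded amount across the interval. By reflection symmetry, eigenvalues occur exactly when $\Theta\in\frac\pi2\mathbb Z$, and the claim follows.

A tensor of weight $j$ has components with $|l-j|\le2$. Let $c$ be a large constant, and take $N$ and $\sigma_1$ much larger than $c$. On weight $j$, let $\Xi$ be the spectral projection of $\cH$ for $[(x-c)^2,(x+c)^2]$. Its rank is $O(c)$. The operator $\cH'=\cH+4cx\,\Xi$ has no spectrum in the interior of this interval, and it is bounded below by $-C\jb^2$.

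Put $\tilde s=s-ikj$, and suppose $|\RE s-x|<1$. For $\lambda$ in the spectrum of $\cH'$,
\[
|\tilde s^2-\lambda|\gtrsim(c+|\IM\tilde s|)\,(|s|+|\lambda|^{1/2}),
\]
with a constant independent of $c$. For $\lambda\ge0$ this follows by factorizing the left side, and for $\lambda<0$ it follows from $|\lambda|\le|\tilde s|^2/2$. Since $\|Y\|^2_{H^1}\le\langle\cH'Y,Y\rangle+C\jb^2\|Y\|^2$, we obtain
\[
\|(\tilde s^2-\cH')^{-1}f\|_{(s)}\lesssim\frac{\|f\|}{c+|\IM\tilde s|}.
\]
Fix $c$ large compared with $C_B$. By (\ref{Bs}), $\hat P(s)=\tilde s^2-\cH'+B(s)$ is then invertible, and its inverse obeys twice this bound. Moreover
\[
P_*(s)+B(s)=\bigl(1+4cx\,\Xi\hat P(s)^{-1}\bigr)\hat P(s).
\]

The first factor is a perturbation of the identity of bounded rank and bounded norm. Its determinant $\mathsf d$, as a function of $z=\tilde s-x$, is holomorphic on $|\RE z|<1$. It satisfies $|\mathsf d(z)-1|\le C'/(1+|z|)$, with $C'$ independent of $j$ and $x$.

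By Montel's theorem, the functions with these two properties form a compact set under uniform convergence on $|\RE z|\le1/2$. Each has finitely many zeros there, and so is bounded away from zero on some line $\RE z\in[0,\frac14]$. By compactness the lower bound can be chosen uniformly. Cramer's rule now bounds the inverse of the first factor on that line, which gives (\ref{gap}). \hfill$\square$

\medskip
On the same line, $P_*(s)+B(s)$ differs from $\Delta-(\IM s)^2$ by an operator bounded by $Cx\|Y\|_{(s)}$. Hence also
\begin{equation}
|s|^2\|Y\|+\|Y\|_{H^2}\lesssim x\,\|(P_*(s)+B(s))Y\|. \label{gap2}
\end{equation}

\section{Solution of the linear equation}
\label{AppB}

Here we prove Proposition 3, with $N$ and $\sigma_1$ taken from Lemma 4. Constants may depend on $m$ and $\sigma$. The idea is to treat weight $j$ in two regions. Where $\jb e^{-t/4}$ is large, the concavity of $\psi$ gives a Carleman estimate. Where it is bounded, $h$ is negligible and Lemma 4 applies. The commutator and duality arguments follow the classical pattern of \cite[ch.~28]{hormander}.

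Extend $f$ and $h$ to $Z$ by applying a Sobolev extension in $t$ to $e^{\psi|J|}f$ and $e^{\psi|J|}h$, cut off so that they vanish for $t<-1/2$. This changes their norms by at most a constant factor. An extra subscript $\tau$ will indicate a norm taken over $Z_\tau$.

\subsection{Regularity in terms of $J$}

For real $p$ and $\sigma'$, define
\[
\cP=\mathcal W(P_*+\Lo_h)\mathcal W^{-1},\qquad \mathcal W=\Jb^pe^{\psi|J|+\sigma't}.
\]
Only finitely many pairs $(p,\sigma')$ will be used. In $\Lo_h$ the weights $j$ and $j+l$ are comparable and have the same sign. The conjugate $\widetilde\Lo$ of $\Lo_h$ therefore sends weight $j$ to weight $j+l$ by
\begin{equation}
\frac{\langle j+l\rangle^p}{\jb^p}\,e^{l\psi\operatorname{sgn}j}\,h_l\cdot\bigl(\nabla-(|j|\psi'+\sigma')dt\bigr)^2,\qquad 2|l|<|j|. \label{matrix}
\end{equation}
By (\ref{ell1}) it has norm $O(\delta)$ from $H^q(Z)$ to $H^{q-2}(Z)$ for $0\le q\le m$. So for small $\delta$, the operator $\partial_t^2+\Delta-1+\widetilde\Lo$ is invertible between these spaces, by one and the same Neumann series.

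On $Z_{-2}$ this operator differs from $\cP$ by $\Jb$ times an operator that is local in $t$ and loses one derivative. Inserting a cutoff in $t$, we obtain for $-2\le\tau<\tau'$ and $0\le q<m$
\begin{equation}
\|\Jb^pw\|_{q+1,\sigma';\tau'}\lesssim\|\Jb^p(P_*+\Lo_h)w\|_{\max(q-1,0),\sigma';\tau}+\|\Jb^{p+1}w\|_{q,\sigma';\tau}. \label{reg}
\end{equation}
The left side is finite whenever the right side is.

For $y\in C_c^\infty(Z_{-2})$, the same decomposition and interpolation give $\|y\|_{H^2}\lesssim\|\cP^*y\|+\|\Jb^2y\|$. Conjugating by powers of $\Jb$ or $e^t$ only changes $p$ and $\sigma'$. Hence, with $\kappa=e^{-t/8}$ and $\mathcal R(y)=\|\cP^*y\|+\|\Jb y\|$,
\begin{equation}
\|\Jb^{-1}y\|_{H^2}+\|y\|_{H^1}\lesssim\mathcal R(y),\qquad
\|\kappa\Jb^{-1/2}y\|_{H^2}\lesssim\mathcal R(y)+\|\kappa\Jb^{3/2}y\|. \label{adj}
\end{equation}

\subsection{The Carleman estimate}

From now on $\cP$ is defined with $p=m$ and $\sigma'=\sigma+3/4$. We claim that
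\begin{equation}
\|\kappa\Jb^{3/2}y\|\le C_1\mathcal R(y),\qquad y\in C_c^\infty(Z_{-2}). \label{carleman}
\end{equation}
The operator $\cP$ preserves the sign of the weight, and for weight zero the claim is trivial. We treat $y$ with positive weights. For negative weights replace $\psi J$ by $-\psi J$ below.

Consider the differential operator
\[
\cP^+=e^{\psi J}(P_*+h\cdot\nabla^2)e^{-\psi J}.
\]
It has scalar principal symbol, and its coefficients involve $h^+=\sum_le^{l\psi}h_l$. By Sobolev embedding, $h^+$ and its first $m-2$ derivatives are $O(\delta e^{-3t/4})$.

Compare $\cP^+$ with (\ref{matrix}). Apart from first-order terms, the two differ in that the factor $\mathbf 1_{2|l|<|j|}\langle j+l\rangle^m/\jb^m$ is replaced by $1$. The difference of these factors is $O(\langle l\rangle/\langle j+l\rangle)$. Since $\sum_l\langle l\rangle\|e^{l\psi}h_l\|_{C^2}\lesssim\delta$, (\ref{adj}) gives
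\[
\|(\cP^*-\cP^{+*})y\|\lesssim\|\Jb^{-1}y\|_{H^2}+\|y\|_{H^1}\lesssim\mathcal R(y).
\]

Up to first-order terms, $\cP^+=\cA+i\cA'$ with $\cA$ and $\cA'$ symmetric. Thus
\begin{equation}
-\langle i[\cA,\cA']y,y\rangle\le\|(\cA-i\cA')y\|^2\lesssim\mathcal R(y)^2. \label{pos}
\end{equation}
When $h=0$, (\ref{Pstar}) gives, with $\cT=-i\partial_t+kJ$,
\[
\cA_0=-\cT^2+\psi'^2J^2-\cH,\qquad \cA_0'=-(\cT\psi'+\psi'\cT)J .
\]
Now $\cH$ commutes with $\cA_0'$, $i[\cT,\psi']=\psi''$ and $\psi''=-\kappa^2$. Hence
\[
-i[\cA_0,\cA_0']=4J\bigl(\cT\kappa^2\cT+\kappa^2\psi'^2J^2\bigr)+\text{terms of order at most two}.
\]
On positive weights, the quadratic form of this operator is at least $4N^2\|\kappa J^{3/2}y\|^2-C\|y\|^2_{H^1}$.

The terms in $[\cA,\cA']$ that involve $h$ form a third-order differential operator. Its coefficients, with two derivatives, are $O(\delta\kappa^2)$. By (\ref{adj}) its quadratic form is bounded by a multiple of
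\[
\delta\|\kappa y\|^2_{H^{3/2}}\lesssim\delta\|\kappa\Jb^{-1/2}y\|_{H^2}^2\lesssim\delta\,\mathcal R(y)^2+\delta\|\kappa\Jb^{3/2}y\|^2 .
\]
For small $\delta$ the last term can be absorbed, and (\ref{pos}) gives (\ref{carleman}).

\subsection{Construction of the solution}

For a source $f$ on $Z_{-1}$, write $|f|=\|\Jb^{m-1}f\|_{0,\sigma+3/4;-1}$ and extend $f$ by zero. Let $K\ge2C_1$. Let $\chi$ be the projection that restricts weight $j$ to the region $\jb e^{-t/4}\le K^2$. Outside this region $\kappa\jb^{1/2}>K$, so (\ref{carleman}) implies
\[
\|\Jb y\|\le\frac{2C_1}{K}\|\cP^*y\|+2\|\chi\Jb y\| .
\]
By the Hahn-Banach theorem, every $\mathsf f\in L^2(Z_{-2})$ satisfies $\cP z=\Jb(\mathsf f-\chi\mathsf f')$ for some $z$ and $\mathsf f'$ with $\|z\|\le2C_1\|\mathsf f\|/K$ and $\|\mathsf f'\|\le2\|\mathsf f\|$. Take $\mathsf f=\Jb^{-1}\mathcal Wf$ and undo the conjugation. This gives $w'$ and $f'=\chi f'$ with
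\[
(P_*+\Lo_h)w'=f-f',\qquad \|\Jb^mw'\|_{0,\sigma+3/4;-2}\lesssim K^{-1}|f|,\qquad \|\Jb^{m-1}f'\|_{0,\sigma+3/4;-2}\lesssim|f| .
\]
Two applications of (\ref{reg}) give $\|\Jb^{m-2}w'\|_{2,\sigma+3/4;-1}\lesssim|f|$. Interpolating between the two bounds on $w'$ and using Lemma 2,
\begin{equation}
|Bw'|\lesssim\|\Jb^{m-1}w'\|_{1,\sigma+3/4;-1}\lesssim K^{-1/2}|f|. \label{err1}
\end{equation}
The implied constants do not depend on $K$.

Next we solve $(P_*+B)w''=f'$ on $Z_{-1}$, one weight at a time, with $f'$ set to zero for $t<-1$. Lemma 4 provides a line $\RE s=x_j$ with $x_j-N|j|-\sigma\in[\frac14,\frac12]$. Inverting the Laplace transform along it and using (\ref{gap2}), we get
\[
\sum_{i\le2}\|e^{x_jt}\nabla^iw_j''\|\lesssim\jb\,\|e^{x_jt}f_j'\| .
\]
The linear function $\psi_\infty=N(t+2)+16e^{1/2}$ satisfies $\psi\le\psi_\infty$ everywhere. On the support of $f_j'$ we have $|j|(\psi_\infty-\psi)\le16K^2$ and $\jb\le K^2e^{t/4}$. Therefore
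\begin{equation}
\|\Jb^{m-1}w''\|_{2,\sigma+1/4;-1}\le C_K|f|,\qquad |\Lo_hw''|\lesssim\delta\,C_K|f| . \label{err2}
\end{equation}
The second bound follows from (\ref{matrix}) and the factor $e^{-3t/4}$ carried by $h$.

Adding the two pieces gives
\[
(P_*+B+\Lo_h)(w'+w'')=f+Bw'+\Lo_hw'' .
\]
Choose $K$ large and then $\delta$ small. By (\ref{err1}) and (\ref{err2}) the error then has norm at most $|f|/2$. Repeating the construction on the error and summing the geometric series gives a solution of (\ref{linear}) on $Z_{-1}$, with
\[
\|\Jb^{m-2}w\|_{2,\sigma+1/4;-1}\lesssim|f|\lesssim\|f\|_* .
\]

Finally write the equation as $(P_*+\Lo_h)w=f-Bw$. Apply (\ref{reg}) with $\sigma'=\sigma+1/4$ and $p=m-q-1$, for $q=2,\dots,m-1$ in turn, on half-cylinders shrinking from $Z_{-1}$ to $Z_0$. At each step the source $f$ is controlled by $\|f\|_*$, and $Bw$ is controlled by the previous step. The last step gives $\|w\|_{m,\sigma+1/4}\lesssim\|f\|_*$, which proves Proposition 3. \hfill$\square$

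\end{document}
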